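\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\title{Geometric structures on Hopf manifolds\\ from generalized eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Example}[Lemma]{Example}
\newtheorem{Remark}[Lemma]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Gt}{\widetilde{G^r_\beta}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Madera's theorem that every Hopf manifold carries integrable holomorphic $G$-structures of all orders and a flat holomorphic Cartan geometry, together with the Poincar\'e-Dulac Theorem for contractions of $\C^n$. Both are read off from one global chart, whose components are generalized eigenfunctions of the contraction. The chart is obtained from linear algebra and one geometric series.
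\end{abstract}

\tableofcontents

\section{Introduction}

A \textbf{contraction} of $\C^n$ is a holomorphic automorphism $\gamma$ whose iterates converge to $0$ uniformly on compact sets. For $n\geq2$, the quotient $M=(\C^n\setminus\{0\})/\langle\gamma\rangle$ is a compact complex manifold, called a (primary) \textbf{Hopf manifold}.

Madera \cite{Ma} attached to the eigenvalues $\beta$ of $d_0\gamma$ a group $G^r_\beta$ of polynomial automorphisms of $\C^n$. Without assuming the Poincar\'e-Dulac Theorem, he proved that $M$ carries integrable \textbf{$G$-structures} and a flat \textbf{Cartan geometry} associated with this group, and that $\gamma$ is conjugate to one of its elements. Our purpose is to give an elementary and self-contained proof of these results, the same in all dimensions. No form of the Poincar\'e-Dulac Theorem, formal or convergent, is assumed here either.

\subsection{Earlier work on Hopf manifolds and contractions}

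The usual proof of the Poincar\'e-Dulac Theorem for contractions has two stages (Sternberg \cite{St}, Rosay and Rudin \cite[Appendix]{RR}, Berteloot \cite{Be}). One first removes non-resonant terms degree by degree, by successive conjugations, each of which requires the solution of a homological equation. One then proves that a sequence of nonlinear maps $P^{-k}\circ\gamma^k$ converges. McKay and Pokrovskiy \cite{MP} used normal forms to put locally homogeneous structures on Hopf surfaces. Boureau \cite{Bou} did so in all dimensions, following Berteloot's proof and using the sub-resonant group of Guysinsky and Katok \cite{GK}, which contains $G^r_\beta$ and is in general larger.

Ornea and Verbitsky \cite{OV2} went in the other direction. In the non-resonant case they obtained a flat connection on $M$ from the vanishing of a cohomology group, and deduced that $\gamma$ is linearizable. Madera \cite{Ma} extended this to all contractions. He builds a structure of order $1$ with the Riesz-Schauder Theorem and the Oka-Grauert principle, prolongs it with Mall's cohomology theorem, and integrates it with Benoist's Frobenius theorem. Surfaces require a separate argument.

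A third approach studies the linear operator $T:f\mapsto f\circ\gamma$. It goes back to Koenigs \cite{Ko} in one variable; see also \cite{ACC}. In several variables, Cowen and MacCluer \cite{CM} and Bridges \cite{Br} used the compactness of $T$ on a Bergman space to lift eigenvectors and Jordan chains from a space of jets, in order to decide when a contraction is linearizable. Ornea and Verbitsky used the generalized eigenfunctions of $T$, given by the Riesz-Schauder Theorem, to embed $M$ in a linear Hopf manifold \cite{OV1}. They also showed that varieties with a contraction are algebraic \cite{OV3}. Finally, it is classical that the formal normal form expresses the Jordan decomposition on jets (see \cite{Mar} for vector fields).

\subsection{Description of the results}

We follow the third approach. On functions vanishing to high order at $0$, the operator $T-\beta_j$ is inverted by a geometric series. Hence its generalized kernel can be computed on a finite-dimensional space of jets, and contains an entire function $w_j=z_j+O(|z|^2)$. The key point is that the monomials in $w_1,\dots,w_n$ are again generalized eigenfunctions, and that they give a basis of the space of jets. So the generalized $\beta_j$-eigenspace is spanned by the resonant monomials $w^p$, with $\beta^p=\beta_j$ (Theorem \ref{eigen}). This space contains $w_j\circ\gamma$, and that is already the normal form. There is no induction on the degree, no sequence of conjugations, no compact operator and no cohomology.

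We deduce that $w=(w_1,\dots,w_n)$ is an automorphism of $\C^n$ and that $w\gamma w^{-1}$ is a resonant element of $G^r_\beta$ (Theorem \ref{PD}, which contains \cite[Theorem 11]{Ma}). The same chart gives integrable $G^k_\beta$-structures of every order $k$ and a flat Cartan geometry on $M$, whose lifts extend to $\C^n$ (Theorem \ref{structures}, which contains \cite[Corollary 7.4.1]{Ma}). Thus we construct the chart first and the structures afterwards, in the opposite order to \cite{Ma}. A uniqueness statement (Theorem \ref{unique}), not needed for the preceding results, shows that these are the very structures constructed in \cite{Ma}.

Several ingredients are borrowed. The estimate in Lemma \ref{lift} is that of Koenigs, and its conclusion is the analogue for entire functions of the lifting lemmas of \cite{CM,Br}. The passage from a local to a global conjugacy is the standard one \cite{RR}. Studying a sub-resonant group through its action on a filtered space of polynomials is a known device \cite{BEFR}. The argument on lowest-order terms in Theorem \ref{unique} comes from \cite{OV2,Ma}. What we contribute is the direct route from Lemma \ref{lift} to the resonant chart and the geometric structures, which we have not seen written elsewhere.

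Sections \ref{prelim} and \ref{reson} fix the notation. Section \ref{sec eigen} is the core of the proof. Section \ref{sec group} deals with the group, and Section \ref{sec main} draws the conclusions.

\section{Geometric preliminaries}\label{prelim}

Let $X$ be a complex manifold of dimension $n$. We write $\theta_x$ for the translation of $\C^n$ by $x$.

\subsection{Frame bundles and G-structures}

Let $\mathcal D^k$ be the group of $k$-jets of invertible germs $(\C^n,0)\to(\C^n,0)$. The $k$-jets $j^k_0u$ of invertible germs $u:(\C^n,0)\to X$ form a principal $\mathcal D^k$-bundle $\mathcal R^k(X)$ over $X$. A local biholomorphism $f$ acts on these frames by $j^kf:j^k_0u\mapsto j^k_0(fu)$.

\begin{Definition}
Let $H$ be a closed complex subgroup of $\mathcal D^k$. An \emph{$H$-structure of order $k$} on $X$ is a holomorphic principal $H$-subbundle of $\mathcal R^k(X)$. The \emph{standard} one on $\C^n$ consists of the frames $(j^k_0\theta_x)h$, with $x\in\C^n$ and $h\in H$. A structure is \emph{integrable} if it is locally the image of the standard one by a biholomorphism.
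\end{Definition}

The \emph{canonical form} $\chi_{k+1}$ on $\mathcal R^{k+1}(X)$ takes values in $T_e\mathcal R^k(\C^n)$, where $e=j^k_0\id$. At the point $j^{k+1}_0u$ it equals $(d_ej^ku)^{-1}\circ d\pi$, where $\pi$ is the projection to $\mathcal R^k(X)$.

\subsection{Cartan geometries}

Let $H$ be a closed complex subgroup of a complex Lie group $G$ with Lie algebra $\mathfrak g$. A holomorphic \emph{Cartan geometry} of type $(G,H)$ on $X$ is a holomorphic principal $H$-bundle with a holomorphic $\mathfrak g$-valued $1$-form $\eta$ that is a pointwise isomorphism, is $\mathrm{Ad}(H)$-equivariant, and returns the generator of each fundamental vector field. It is \emph{flat} if $d\eta+\frac12[\eta,\eta]=0$. The basic flat example is the bundle $G\to G/H$ with the left-invariant Maurer-Cartan form \cite{Sh}.

\section{Resonances of a contraction}\label{reson}

From now on $\gamma$ is a contraction of $\C^n$, $n\geq2$, and $M$ is its Hopf manifold. Then $\gamma(0)=0$, and the powers of $L=d_0\gamma$ tend to $0$ by the Cauchy estimates. By Jordan's theorem we may choose \emph{normalized} linear coordinates. This means that $L$ is lower triangular, that its diagonal $\beta=(\beta_1,\dots,\beta_n)$ satisfies
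$$1>|\beta_1|\geq\dots\geq|\beta_n|>0$$
with equal eigenvalues consecutive, and that $L_{jl}=0$ whenever $\beta_j\neq\beta_l$.

We use multi-index notation, and $e_j$ denotes the $j$-th basis vector of $\mathbb Z^n\subset\C^n$. A \emph{resonance} of $\beta_j$ is a $p\in\mathbb N^n$ with $\beta^p=\beta_j$. Since $|\beta^p|\leq|\beta_1|^{|p|}$, there are finitely many. Let $r\geq1$ be the largest length $|p|$ of a resonance of any $\beta_j$. Following \cite{Ma}, put
\begin{align*}
\mathcal P_j&=\{p\in\mathbb N^n:\ \beta^p=\beta_j,\ \ p\neq e_l\text{ for all }l\geq j\},\\
\mathcal Q_j&=\{q\in\mathbb N^n\setminus\{0\}:\ q\leq p\text{ componentwise for some }p\in\mathcal P_j\}.
\end{align*}
If $\beta^p=\beta_j$, $|p|\geq2$ and $p_l>0$, then $|\beta_l|>|\beta_j|$, so $l<j$. Hence the monomials $z^q$ with $q\in\mathcal Q_j$ involve only $z_1,\dots,z_{j-1}$.

\begin{Definition}\label{def group}
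Let $\Gt$ be the set of maps $g=(g_1,\dots,g_n)$ of the form
$$g_j(z)=a_jz_j+b_j+\sum_{q\in\mathcal Q_j}c_{j,q}z^q,\qquad a_j\neq0.$$
The set $G^r_\beta$ of \emph{sub-resonant} maps consists of those $g$ which fix $0$. Such a map is \emph{resonant} if each $g_j$ contains only monomials $z^p$ with $\beta^p=\beta_j$. For $k\geq1$ we put $G^k_\beta=\{j^k_0g:g\in G^r_\beta\}$.
\end{Definition}

These maps have degree at most $r$, so $G^k_\beta$ is identified with $G^r_\beta$ for $k\geq r$. They are \emph{triangular}, meaning that $g_j$ is a nonzero multiple of $z_j$ plus a polynomial in $z_1,\dots,z_{j-1}$. Triangular maps form a group of automorphisms of $\C^n$, as one sees by solving for $z_1,\dots,z_n$ in turn.

\section{Generalized eigenfunctions of a contraction}\label{sec eigen}

Let $\mathcal O$ be the algebra of entire functions on $\C^n$, and let $Tf=f\circ\gamma$. The generalized eigenspaces of $T$ are
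$$E_\lambda=\bigcup_{a\geq0}\ker(T-\lambda)^a\subset\mathcal O.$$
They satisfy
\begin{equation}\label{product}
E_\lambda E_\mu\subset E_{\lambda\mu}.
\end{equation}
Indeed, if $(T-\lambda)^af=0$ and $(T-\mu)^bg=0$, then $fg\in E_{\lambda\mu}$ by induction on $a+b$, because
$$(T-\lambda\mu)(fg)=\big((T-\lambda)f\big)\,Tg+\lambda f\,(T-\mu)g.$$

Fix $\rho$ with $|\beta_1|<\rho<1$ and an integer $N$ with $\rho^N<|\beta_n|$. Then $N\geq2$, and every resonance has length less than $N$. Let $I\subset\mathcal O$ be the ideal of functions vanishing to order at least $N$ at $0$. It is stable under $T$, so $T$ acts on the finite-dimensional space of jets $J=\mathcal O/I$. Let $J_\lambda$ denote its generalized eigenspaces there.

\begin{Lemma}\label{lift}
If $|\lambda|>\rho^N$, the projection $E_\lambda\to J_\lambda$ is an isomorphism.
\end{Lemma}

\begin{proof}
Choose a norm on $\C^n$ for which $\|L\|<\rho$. Then $\|\gamma(z)\|\leq\rho\|z\|$ on a small ball centered at $0$. Every compact set $K$ is sent into this ball by an iterate of $\gamma$, so $\sup_K\|\gamma^k\|=O(\rho^k)$. For $f\in I$ this gives $\sup_K|T^kf|=O(\rho^{Nk})$. Hence the series
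$$Sf=-\sum_{k\geq0}\lambda^{-k-1}T^kf$$
converges uniformly on compact sets to an element of $I$. By telescoping, $(T-\lambda)Sf=S(T-\lambda)f=f$. So $T-\lambda$ is bijective on $I$.

It follows that $E_\lambda\cap I=0$, which is injectivity. If the class of $f\in\mathcal O$ lies in $J_\lambda$, then $(T-\lambda)^af\in I$ for some $a$. Thus $(T-\lambda)^af=(T-\lambda)^ah$ for some $h\in I$, and $f-h\in E_\lambda$ has the same class as $f$.
\end{proof}

\begin{Theorem}\label{eigen}
There are entire functions $w_j\in E_{\beta_j}$, $1\leq j\leq n$, such that $w_j=z_j+O(|z|^2)$ at $0$. The monomials $w^p=w_1^{p_1}\cdots w_n^{p_n}$ with $\beta^p=\beta_j$ form a basis of $E_{\beta_j}$.
\end{Theorem}

\begin{proof}
On $1$-jets, $T$ sends $z_j$ to $\sum_lL_{jl}z_l$. Since the coordinates are normalized, the $1$-jet of $z_j$ is a generalized eigenvector for $\beta_j$. The projection from $J$ to $1$-jets is a $T$-equivariant surjection of finite-dimensional spaces, so it is surjective on each generalized eigenspace. Hence $J_{\beta_j}$ contains a jet $z_j+O(|z|^2)$. Lemma \ref{lift} lifts it to a function $w_j\in E_{\beta_j}$.

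Since $w^p=z^p+O(|z|^{|p|+1})$, the classes of the $w^p$ with $|p|<N$ form a basis of $J$. By \eqref{product}, $w^p\in E_{\beta^p}$, so this basis consists of generalized eigenvectors. Those with $\beta^p=\beta_j$ therefore form a basis of $J_{\beta_j}$. By Lemma \ref{lift} again, the corresponding functions form a basis of $E_{\beta_j}$.
\end{proof}

\begin{Example}
Let $\gamma(z)=(\lambda z_1,\ \lambda^2z_2+\sum_{k\geq2}c_kz_1^k)$, where $0<|\lambda|<1$ and the series is entire. One can take
$$w_1=z_1,\qquad w_2=z_2+\sum_{k\geq3}\frac{c_k}{\lambda^2-\lambda^k}\,z_1^k.$$
The space $E_{\lambda^2}$ has basis $w_1^2,w_2$, and $Tw_2=\lambda^2w_2+c_2w_1^2$. The resonant term of $\gamma$ appears as a Jordan block of $T$.
\end{Example}

\section{The group of sub-resonant maps}\label{sec group}

The following is proved in \cite[Sections 5 and 7.1]{Ma} by expanding compositions. We prove it by exhibiting $\Gt$ as a stabilizer.

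\begin{Proposition}\label{group}
The set $\Gt$ is a complex Lie group under composition. It contains the translations, and $G^r_\beta$ is the stabilizer of $0$.
\end{Proposition}

\begin{proof}
For $\lambda\in\C^*$, let $F_\lambda$ be the span of the monomials which divide some $z^p$ with $\beta^p=\lambda$. This space is finite-dimensional, and from its definition
$$F_\lambda F_\mu\subset F_{\lambda\mu},\qquad\qquad z^q\in F_\lambda\ \Longrightarrow\ F_{\beta^q}\subset F_\lambda.$$
The monomials of $F_{\beta_j}$ in the variables $z_1,\dots,z_{j-1}$ are $1$ and the $z^q$ with $q\in\mathcal Q_j$. So a triangular map $g$ lies in $\Gt$ if and only if $g_j\in F_{\beta_j}$ for all $j$.

In that case $z^q\circ g\in F_{\beta^q}$ for all $q$, so $g^*F_\lambda\subset F_\lambda$ for all $\lambda$. Equality holds because $g^*$ is injective. Conversely, if $g^*$ preserves every $F_\lambda$, then $g_j=g^*z_j\in F_{\beta_j}$. Thus $\Gt$ is the stabilizer of the spaces $F_\lambda$ in the group of triangular maps, and so it is a group. Composition and inversion are polynomial in the coordinates $a_j^{\pm1},b_j,c_{j,q}$. The last assertion holds by definition.
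\end{proof}

In particular $\Gt$ is generated by $G^r_\beta$ and the translations, which is its definition in \cite{Ma}, and $\Gt/G^r_\beta=\C^n$. Each $G^k_\beta$ is a subgroup of $\mathcal D^k$. It is closed, being defined by the vanishing of certain Taylor coefficients.

\section{Poincar\'e-Dulac theorem, integrability and Cartan geometry}\label{sec main}

We fix a map $w=(w_1,\dots,w_n)$ given by Theorem \ref{eigen}.

\subsection{Poincar\'e-Dulac theorem}

\begin{Theorem}\label{PD}
The map $w$ is a holomorphic automorphism of $\C^n$, tangent to the identity at $0$, and $P=w\gamma w^{-1}$ is a resonant element of $G^r_\beta$.
\end{Theorem}

\begin{proof}
As $Tw_j\in E_{\beta_j}$, Theorem \ref{eigen} gives $w_j\circ\gamma=P_j(w)$, where $P_j$ is a combination of monomials $z^p$ with $\beta^p=\beta_j$. Put $P=(P_1,\dots,P_n)$, so that
$$w\circ\gamma^k=P^k\circ w\qquad(k\geq0).$$
Since $d_0w=\id$, we have $d_0P=L$. So $P_j$ consists of $\beta_jz_j$ and of terms with exponents in $\mathcal P_j$. Thus $P$ is a resonant element of $G^r_\beta$, and in particular an automorphism.

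Let $U$ be a neighborhood of $0$ which $w$ maps biholomorphically onto a neighborhood of $0$. As $w(U)$ is open, the coefficients of the $j$-th component of $P^k$ are the coordinates of $T^kw_j$ in the basis of Theorem \ref{eigen}. They tend to $0$, because the only eigenvalue of $T$ on the finite-dimensional space $E_{\beta_j}$ is $\beta_j$. Hence $P^k(y)\to0$ for every $y\in\C^n$.

If $w(x)=w(x')$, then $w(\gamma^kx)=w(\gamma^kx')$. For large $k$ both $\gamma^kx$ and $\gamma^kx'$ lie in $U$, so $x=x'$. Given $y\in\C^n$, choose $k$ and $x\in U$ with $P^k(y)=w(x)$. Then $y=w(\gamma^{-k}x)$. So $w$ is a holomorphic bijection of $\C^n$, hence an automorphism.
\end{proof}

\subsection{Integrable G-structures and the flat Cartan geometry}

For $k\geq1$, define
$$\iota_k:\Gt\longrightarrow\mathcal R^k(\C^n),\qquad g\longmapsto j^k_0(w^{-1}g),$$
and let $R_k$ be the image of $\iota_k$. Clearly $R_{k+1}$ projects onto $R_k$.

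\begin{Theorem}\label{structures}
\begin{enumerate}
\item For every $k\geq1$, $R_k$ is an integrable, $\gamma$-invariant $G^k_\beta$-structure of order $k$ on $\C^n$.
\item The bundle $R_r$ carries a flat, $\gamma$-invariant holomorphic Cartan geometry $\eta$ of type $(\Gt,G^r_\beta)$. The projection $R_{r+1}\to R_r$ has an inverse $\Gamma$, and $\eta=\Gamma^*\chi_{r+1}$.
\end{enumerate}
Consequently $M$ carries integrable $G^k_\beta$-structures of every order $k\geq 1$ and a flat Cartan geometry of type $(\Gt,G^r_\beta)$, whose lifts to $\C^n\setminus\{0\}$ extend to $\C^n$.
\end{Theorem}

\begin{proof}
The elements of $\Gt$ are the maps $\theta_xg$ with $x\in\C^n$ and $g\in G^r_\beta$. So $R_k$ is the image under $w^{-1}$ of the standard $G^k_\beta$-structure, and it is integrable. It is invariant because $\gamma w^{-1}g=w^{-1}Pg$, and $P$ belongs to the group $\Gt$.

For $k\geq r$, the map $\iota_k:\Gt\to R_k$ is an isomorphism of principal $G^r_\beta$-bundles, which turns left translation by $P$ into the action of $\gamma$. Let $\eta$ be the Maurer-Cartan form of $\Gt$, transported by $\iota_r$. It is a flat Cartan geometry, and it is $\gamma$-invariant since the Maurer-Cartan form is left-invariant.

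We have $\Gamma=\iota_{r+1}\iota_r^{-1}$. View the Lie algebra of $\Gt$ inside $T_e\mathcal R^r(\C^n)$ by means of the embedding $h\mapsto j^r_0h$. For a curve $h_t$ in $\Gt$ with $h_0=\id$, the curve $\iota_{r+1}(gh_t)$ projects to $j^r(w^{-1}g)(j^r_0h_t)$. So $\chi_{r+1}$ sends its velocity at $t=0$ to that of $h_t$. This says that $\iota_{r+1}^*\chi_{r+1}$ is the Maurer-Cartan form, that is, $\Gamma^*\chi_{r+1}=\eta$.

Finally, $\gamma$-invariant structures on $\C^n\setminus\{0\}$ descend to $M$, and integrability and flatness are local properties.
\end{proof}

\subsection{Uniqueness of the structures}

We denote also by $R_k$ the structure induced on $M$.

\begin{Theorem}\label{unique}
\begin{enumerate}
\item $R_1$ is the only $\gamma$-invariant $G^1_\beta$-structure of order $1$ on $\C^n$ which contains the standard frame at $0$.
\item For $k\geq2$, $R_k$ is the only $G^k_\beta$-structure of order $k$ on $M$ which projects onto $R_{k-1}$.
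\end{enumerate}
\end{Theorem}

\begin{proof}
Since $d_0w=\id$, we may conjugate by $w$ and assume that $\gamma=P$ and that the $R_k$ are standard. Use the frames $j^k_0\theta_x$ to trivialize $\mathcal R^k(\C^n)$. A structure as in the statement is then a holomorphic map $\sigma$ with values in $\mathcal D^k/G^k_\beta$, defined on $\C^n$ if $k=1$ and on $\C^n\setminus\{0\}$ if $k\geq2$. Its invariance reads
\begin{equation}\label{invariance}
\sigma(P(x))=P_x\cdot\sigma(x),\qquad\text{where }P_x=\theta_{-P(x)}P\theta_x\in G^r_\beta.
\end{equation}
We must show that $\sigma$ is constant, equal to the class $o$ of the identity. By analytic continuation it suffices to do so near $0$.

Let $V$ be the space of homogeneous polynomial maps $\C^n\to\C^n$ of degree $k$. Let $V_\beta$ be the span of the $z^qe_j\in V$ with $q\in\mathcal Q_j\cup\{e_j\}$, and put $W=V/V_\beta$. If $k=1$, then $V_\beta$ is the Lie algebra of $G^1_\beta$. If $k\geq2$, it is the set of $h\in V$ with $\id+h\in G^r_\beta$. In both cases $G^1_\beta$ acts on $W$ by conjugation. We claim that near $0$ we can regard $\sigma$ as a holomorphic map to $W$, with $o$ corresponding to $0$, such that
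\begin{equation}\label{lowest}
\sigma(P(x))=d_xP\cdot\sigma(x)+O(|\sigma(x)|^2),
\end{equation}
where the error term is absent for $k\geq2$.

For $k=1$, we have $\sigma(0)=o$, and $W$ is the tangent space of $\mathcal D^1/G^1_\beta$ at $o$. Each $P_x$ fixes $o$ and acts on $W$ through $d_xP$. So \eqref{lowest} is \eqref{invariance} written in a chart centered at $o$ and tangent to the identity of $W$. For $k\geq2$, the values of $\sigma$ lie over the base point of $\mathcal D^{k-1}/G^{k-1}_\beta$. They are therefore classes $(\id+h)G^k_\beta$, with $h\in V$ determined modulo $V_\beta$. For $g\in G^r_\beta$ with linear part $A$, the $k$-jet of $g(\id+h)g^{-1}$ is $\id+AhA^{-1}$. This gives \eqref{lowest} with no error term, and $\sigma$ extends across $0$ by Hartogs' theorem.

Suppose that $\sigma\neq0$, and let $s$ be its lowest homogeneous term at $0$, of degree $d$. If $k=1$ then $d\geq1$, so $k+d\geq2$ in all cases. By \eqref{lowest}, $s(Lx)=L\cdot s(x)$. In other words, $s$ is fixed by $L$ in the algebraic representation of $G^1_\beta$ on homogeneous maps $\C^n\to W$ of degree $d$. It is then fixed by the semisimple part $\mathrm{diag}(\beta)$ of $L$. This matrix multiplies the basis element $x^m[z^qe_j]$ by $\beta_j\beta^{-q-m}$. So $\beta^{q+m}=\beta_j$ for some $m$ of length $d$ and some $z^qe_j\in V\setminus V_\beta$. But $|q+m|\geq2$, so $q+m\in\mathcal P_j$ and $q\in\mathcal Q_j$, a contradiction.
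\end{proof}

Consider a $\gamma$-invariant $G^1_\beta$-structure on $\C^n$ which contains, at $0$, a frame in which $L$ is normalized. Taking this frame as the standard one, we see from Theorems \ref{structures} and \ref{unique} that the structure has a unique prolongation to every order, that all these prolongations are integrable, and that the form $\Gamma^*\chi_{r+1}$ is a flat Cartan geometry. The structure of \cite[Section 4]{Ma} is of this kind: at $0$, its subbundles are built from the generalized eigenspaces of $L$ and from invariant flags in them. We thus recover, for that structure, the prolongation, integrability and flatness statements of \cite[Sections 6 and 7]{Ma}.

\begin{Remark}
The condition at the origin is used tacitly in \cite{Ma}, when the action of $\gamma$ on the fiber over $0$ is computed, and it cannot be dropped. Take $\gamma=\mathrm{diag}(\frac12,\frac13,\frac16)$. The coframe $(dz_3-z_1dz_2,\ dz_2,\ dz_1)$ defines a $\gamma$-invariant $G^1_\beta$-structure, since $\gamma$ multiplies each of its forms by a constant. The elements of $G^1_\beta$ have first row $(*,0,0)$, so the kernel of the first form is determined by the structure. It is a contact distribution, so the structure is not integrable.
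\end{Remark}

\end{document}
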